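\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title[Minkowski sums of arbitrary type A MV polytopes]{Minkowski Sums of Arbitrary Type A Mirkovi\'c--Vilonen Polytopes: Walls, Weak Separation and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koshevoy, Li and Zhang proved that a positive Minkowski sum of Schubert matroid polytopes is a Mirkovi\'c--Vilonen (MV) polytope exactly when the indexing sets are weakly separated. We allow arbitrary type A MV polytopes as summands. The sum of two MV polytopes is shown to be MV if and only if the support function of the first satisfies one four-term linear equation for each wall of the subdivision of the cube defined by the second.

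If the second summand is a Schubert matroid polytope, we obtain an explicit irredundant list of $O(n^2)$ equations. These reduce to weak separation when the first summand is Schubert as well. If the second summand is any MV matroid polytope, $O(n^4)$ equations suffice. When both summands are arbitrary, we prove that deciding whether the sum is MV is coNP-complete.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification: 05E10, 52B40, 14T15, 68Q17.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geometric Satake correspondence gives each irreducible representation of a reductive group a basis indexed by Mirkovi\'c--Vilonen cycles \cite{MV}. Anderson \cite{A} proposed working with their moment polytopes, the \textbf{MV polytopes}, and Kamnitzer \cite{K} described these by tropical equations. In type A they are the polytopes
\[
Q(f)=\{z\in\R^n \mid z(S)\le f(S)\text{ for all }S\subseteq[n],\ z([n])=f([n])\}
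\]
for which $f:2^{[n]}\to\Z$ vanishes on $\emptyset$ and has two properties:
\begin{enumerate}
\item (\textbf{Submodularity}) $f(Xa)+f(Xb)\ge f(Xab)+f(X)$ for distinct $a,b\notin X$;
\item (\textbf{Tropical Pl\"ucker relation}) for $a<b<c$ outside $X$,
\[
f(Xac)+f(Xb)=\max\{f(Xab)+f(Xc),\ f(Xbc)+f(Xa)\}.
\]
\end{enumerate}
Following \cite{KLZ}, we call such an $f$ a \textbf{DCTP function} (discrete concave tropical Pl\"ucker function), and we allow real values.

A Minkowski sum of MV polytopes need not be an MV polytope. The problem of deciding when it is goes back to \cite{A} and \cite[Section 6]{K}. The answers known in arbitrary rank concern the Schubert matroid polytopes $Q(\theta_I)$, $I\subseteq[n]$. Sanchez \cite{S} showed that $\sum_{I\in\cC}c_IQ(\theta_I)$, with $c_I>0$, is MV when $\cC$ is strongly separated. Koshevoy, Li and Zhang \cite[Theorem 1.2]{KLZ} showed that it is MV if and only if $\cC$ is weakly separated in the sense of Leclerc and Zelevinsky \cite{LZ}. Their theorem is a flag version of Early's theorem on blade arrangements \cite{E}.

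Already for $n=4$, not every prime MV polytope is a Schubert matroid polytope. Our first result adds a completely arbitrary MV polytope to the sum. Call $t\in\{0,\dots,n\}$ a \textbf{peak} of $I$ if $t\in I\cup\{0\}$ and $t+1\notin I$. For peaks $s<t$, put $A=(s,t]$ and $A'=(s,s+|I\cap A|]$, and define
\begin{equation}\label{dIst}
d_{I,s,t}(f)=f(I)+f\big(A'\cup(t,n]\big)-f\big(A'\cup(I\setminus A)\big)-f\big((I\cap A)\cup(t,n]\big).
\end{equation}

\begin{thm}[Theorem \ref{schubert}]\label{introA}
Let $Q(f)$ be any MV polytope and let $\cC\subseteq 2^{[n]}$. The sum
\[
Q(f)+\sum_{I\in\cC}c_IQ(\theta_I),\qquad c_I>0,
\]
is an MV polytope if and only if $\cC$ is weakly separated and $d_{I,s,t}(f)=0$ for all $I\in\cC$ and all peaks $s<t$ of $I$.
\end{thm}

The case $f=0$ is the theorem of \cite{KLZ}, of which we obtain a new and short proof. For a fixed $I$, apart from the identity $d_{I,0,n}=0$, none of the equations can be omitted.

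Theorem \ref{introA} comes from a criterion that applies to every pair of MV polytopes. A DCTP function $g$ induces a regular subdivision $\Sigma_g$ of the cube $[0,1]^n$. We call its interior cells of codimension one \textbf{walls}. Each wall $W$ has four distinguished vertices, and the alternating sum of $f$ over them is a number $d_W(f)\ge0$.

\begin{thm}[Theorem \ref{walls}]
Let $Q(f)$ and $Q(g)$ be MV polytopes. Then $Q(f)+Q(g)$ is an MV polytope if and only if $d_W(f)=0$ for every wall $W$ of $\Sigma_g$.
\end{thm}

By \cite[Theorem A]{S}, the matroids whose polytopes are MV are the lattice path matroids. For these we replace the walls by a short list of larger sets.

\begin{thm}[Theorem \ref{lpm}]
For each lattice path matroid $M$ on $[n]$ there is an explicit list of at most $4(n+1)^4$ four-term linear equations with the following property. For any MV polytope $Q(f)$, the sum $Q(f)+Q(\theta_M)$ is MV if and only if $f$ satisfies these equations.
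\end{thm}

So one summand may be arbitrary, the others may be any MV matroid polytopes, and the test still takes polynomial time. One would like such a test with no restriction on any summand. Unless $\mathrm P=\mathrm{NP}$, there is none.

\begin{thm}[Theorem \ref{hard}]
It is coNP-complete to decide whether the Minkowski sum of two lattice MV polytopes of type A, given by their Lusztig data in binary, is an MV polytope.
\end{thm}

Several ingredients are known. The local test in Lemma \ref{conflict} is implicit in \cite[Section 6]{K}, and is a planar case of the tree-concordance condition of Balkanski and Paes Leme \cite{BP}. Lemma \ref{super} is a tropical counterpart of inequalities for minors and Schur functions \cite{Sk,LPP}. The description of cells by interval inequalities appears in \cite{KLZ}, and for polypositroids in \cite{LP}. Interval bases and network constructions of tropical Pl\"ucker functions come from \cite{BFZ,DKK}. Related recent work includes a path model for Minkowski sums \cite{Li} and a characterization of MV polytopes by subdivisions \cite{BDK}.

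Section \ref{sec2} studies DCTP functions as functions of lattice paths and proves the wall criterion. Section \ref{sec3} treats Schubert matroids and then all lattice path matroids. Section \ref{sec4} proves coNP-completeness, and Section \ref{sec5} lists what remains open.

We write $[n]=\{1,\dots,n\}$, $(s,t]=\{s+1,\dots,t\}$ and $Xab=X\cup\{a,b\}$. The indicator vector of $X$ is $e_X$, and $z(X)=\sum_{i\in X}z_i$. The symbol $[\mathrm S]$ is $1$ if the statement $\mathrm S$ holds and $0$ otherwise.

\section{DCTP functions and the walls of their subdivisions}\label{sec2}

\subsection{Preliminaries on compatibility}
For submodular $f$ and $g$ we have $Q(f)+Q(g)=Q(f+g)$, and $Q(f)$ determines $f$. Hence the sum of two MV polytopes $Q(f)$, $Q(g)$ is MV exactly when $f+g$ is a DCTP function. We then call $f$ and $g$ \textbf{compatible}.

Put $\Phi_f(X;a,b)=f(Xa)+f(Xb)-f(Xab)-f(X)$. A \textbf{triple} $(X;a,b,c)$ consists of a set $X$ and elements $a<b<c$ outside it. To a triple we attach the linear forms
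\begin{align*}
\lambda_f&=f(Xac)+f(Xb)-f(Xa)-f(Xbc)=\Phi_f(X;b,c)-\Phi_f(X;a,c),\\
\rho_f&=f(Xac)+f(Xb)-f(Xab)-f(Xc)=\Phi_f(X;a,b)-\Phi_f(X;a,c).
\end{align*}
The tropical Pl\"ucker relation says that $\min(\lambda_f,\rho_f)=0$, that is,
\begin{equation}\label{ultra}
\Phi_f(X;a,c)=\min\{\Phi_f(X;a,b),\ \Phi_f(X;b,c)\}.
\end{equation}
Reversing the order of $[n]$ preserves DCTP functions and exchanges $\lambda$ with $\rho$.

\begin{lem}\label{conflict}
Two DCTP functions $f,g$ are incompatible if and only if some triple has $\lambda_f,\rho_g>0$ or $\rho_f,\lambda_g>0$. A combination of DCTP functions with positive coefficients is a DCTP function if and only if they are pairwise compatible.
\end{lem}

\begin{proof}
The combination is submodular, and its forms $\lambda$ and $\rho$ are sums of nonnegative terms. Their minimum vanishes exactly when all the summands have $\lambda=0$ or all have $\rho=0$.
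\end{proof}

The \textbf{cells} of $\Sigma_g$ are the polytopes
\[
\operatorname{conv}\{e_X \mid X\text{ maximizes }g(X)-\pi(X)\},\qquad \pi\in\R^n.
\]
The maximal cells are the linearity domains of the concave extension $\widehat g$ of $g$ to $[0,1]^n$. We use two facts from discrete convex analysis.
\begin{enumerate}
\item[(M)] A DCTP function $g$ is $M^\natural$-concave, so every edge of $\Sigma_g$ is parallel to some $e_i$ or $e_i-e_j$. See \cite{RGP}, \cite[Chapter 6]{M} and \cite[Proposition 2.8]{KLZ}.
\item[(L)] Let a nonempty subset of $\Z^{n+1}$ be closed under coordinatewise maximum and minimum and under adding $\pm(1,\dots,1)$. Then its convex hull is defined by inequalities of the form $x(t)-x(s)\le\mathrm{const}$. See \cite[Chapter 5]{M}.
\end{enumerate}

\subsection{Paths and boxes}
A \textbf{path} is a function $x:\{0,\dots,n\}\to\Z$ with $x(t)-x(t-1)\in\{0,1\}$ for all $t$. We write $f(x)$ for the value of $f$ on the set $\{t\mid x(t)>x(t-1)\}$. The paths of a set $X$ are $h_X(t)=|X\cap[t]|$ and its translates by constants. The pointwise maximum $x\vee y$ and minimum $x\wedge y$ of two paths are paths.

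If $y\le x$, we can pass from $y$ to $x$ through paths, raising one value by $1$ at each step. Indeed, among the $t$ with $y(t)<x(t)$, one that minimizes $2y(t)-t$ can always be raised.

\begin{lem}\label{super}
Every DCTP function satisfies $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$ for all paths $x,y$.
\end{lem}

\begin{proof}
Pass from $x\wedge y$ to $x$, and from $x\wedge y$ to $y$, by single raisings. The two sequences change disjoint sets of coordinates, so their pairwise maxima form a grid. Summing over the squares of this grid, we reduce to the case where $x$ and $y$ are obtained from $x\wedge y$ by raising the values at $s$ and at $t$, with $s<t$. Here $t\ge s+2$, since adjacent values cannot both be raisable. Let $D$ be the left side of the inequality minus the right side.

Raising at $0$ deletes the element $1$, raising at $n$ inserts $n$, and raising at any other $s$ replaces $s+1$ by $s$. So for a suitable $X$ we have:
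\begin{itemize}
\item $D=\Phi_f(X;1,n)$ if $s=0$ and $t=n$;
\item $D=\rho_f(X;1,t,t+1)$ if $s=0$ and $t<n$;
\item $D=\lambda_f(X;s,s+1,n)$ if $s>0$ and $t=n$.
\end{itemize}
These are nonnegative. In the remaining case put $(a,b,c,d)=(s,s+1,t,t+1)$ and abbreviate $\Phi_{ij}=\Phi_f(X;i,j)$. Then
\[
D=f(Xac)+f(Xbd)-f(Xad)-f(Xbc)=\Phi_{ad}+\Phi_{bc}-\Phi_{ac}-\Phi_{bd}.
\]
By \eqref{ultra}, $\Phi_{ad}=\min(\Phi_{ac},\Phi_{bd})$ and $\Phi_{bc}\ge\max(\Phi_{ac},\Phi_{bd})$. Hence $D\ge0$.
\end{proof}

Fix $s<t$ and consider paths with prescribed values at $s$ and $t$. Such a path is a pair $(\xi,\eta)$, where the \textbf{inner part} $\xi$ is the restriction to $[s,t]$ and the \textbf{outer part} $\eta$ is the restriction to $[0,s]\cup[t,n]$. We say that $f$ is \textbf{separable} on a product of a set of inner parts and a set of outer parts if $f(\xi,\eta)-f(\xi',\eta)$ does not depend on $\eta$ there.

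\begin{defi}
A \textbf{box} over $(s,t]$ is such a product $\cB$ which is nonempty and closed under $\vee$ and $\wedge$. It has lowest and highest inner parts $\xi^-,\xi^+$ and outer parts $\eta^-,\eta^+$. We set
\[
d_{\cB}(f)=f(\xi^+,\eta^+)+f(\xi^-,\eta^-)-f(\xi^+,\eta^-)-f(\xi^-,\eta^+).
\]
\end{defi}

\begin{lem}\label{box}
Let $f$ be a DCTP function and $\cB$ a box. Then $d_\cB(f)\ge0$, with equality if and only if $f$ is separable on $\cB$.
\end{lem}

\begin{proof}
For $\xi\le\xi'$ and $\eta\le\eta'$, Lemma \ref{super} gives
\[
f(\xi',\eta')+f(\xi,\eta)-f(\xi',\eta)-f(\xi,\eta')\ge0.
\]
For any $(\xi,\eta)\in\cB$, the chains $\xi^-\le\xi\le\xi^+$ and $\eta^-\le\eta\le\eta^+$ split $d_\cB(f)$ into four such terms. If $d_\cB(f)=0$, all four vanish, so $f(\xi,\eta)=f(\xi,\eta^-)+f(\xi^-,\eta)-f(\xi^-,\eta^-)$. The converse is clear.
\end{proof}

\subsection{The wall criterion}
A \textbf{wall} of $\Sigma_g$ is a cell of dimension $n-1$ that meets the interior of the cube.

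\begin{lem}\label{wallbox}
Let $g$ be a DCTP function. Every wall $W$ of $\Sigma_g$ lies in a hyperplane $z(A)=k$ with $A=(s,t]$ an interval. It is the product of its projections $W_{\rm in}\subset\R^A$ and $W_{\rm out}\subset\R^{[n]\setminus A}$. The paths of its vertices, normalized by $x(s)=0$, form a box over $A$.
\end{lem}

\begin{proof}
The quantity $\pi(X)$ is linear in the path of $X$. By Lemma \ref{super}, the set of all paths of the vertices of a cell is therefore closed under $\vee$ and $\wedge$. By (L), each maximal cell is cut out by bounds on the sums $z(A)$ over intervals $A$. Its facet $W$ thus lies in a hyperplane as stated.

By (M), every edge of $W$ is parallel to $\R^A$ or to $\R^{[n]\setminus A}$. Consider linear forms $\pi_1$ and $\pi_2$ on these two spaces. A vertex maximizing $\pi_1+\pi_2$ is a local maximizer of each form, hence a global one. So $W$ has the support function of $W_{\rm in}\times W_{\rm out}$.
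\end{proof}

We write $d_W(f)$ for the form attached to this box.

\begin{thm}\label{walls}
Two DCTP functions $f$ and $g$ are compatible if and only if $d_W(f)=0$ for every wall $W$ of $\Sigma_g$.
\end{thm}

\begin{proof}
By Lemma \ref{box}, the condition means that $f$ is separable on every wall.

Suppose that $f$ and $g$ are compatible, and let $W$ be a wall. The product of an edge of $W_{\rm in}$ and an edge of $W_{\rm out}$ is a parallelogram. It is a cell of $\Sigma_g$, defined by some $\pi$. Assume that $f$ is not affine on its four vertices. Then for some linear $\pi'$, the maximum of $f-\pi'$ on these vertices is attained exactly at the two ends of a diagonal. For small $\varepsilon>0$, this diagonal is the cell of $\Sigma_{g+\varepsilon f}$ defined by $\pi+\varepsilon\pi'$. Its direction has at least three nonzero coordinates. This contradicts (M), since $g+\varepsilon f$ is a DCTP function by Lemma \ref{conflict}. So $f$ is affine on all these parallelograms. The graphs of $W_{\rm in}$ and $W_{\rm out}$ are connected, so $f$ is separable on $W$.

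Now suppose that $f$ and $g$ are incompatible. After reversing $[n]$ if necessary, we have a triple $(X;a,b,c)$ with $\lambda_f>0$ and $\rho_g>0$. Let $S$ be the parallelogram with vertices $Xa,Xb,Xac,Xbc$, and let $F$ be the three-dimensional face of the cube containing it. Since $\lambda_g=0$, we can subtract an affine function from $g$ to get a function $h$ that vanishes on the vertices of $S$. Submodularity and the definition of $\rho_g$ give
\[
h(X)\le h(Xc),\qquad h(Xabc)\le h(Xab),\qquad h(Xc)+h(Xab)=-\rho_g<0.
\]
After adding a suitable multiple of $z_a+z_b-1$, the function $h$ is therefore negative at the other four vertices of $F$. Hence $S$ is a cell of $\Sigma_g$. Moreover, $\widehat g$ is not affine on any segment in $F$ that has direction $e_a+e_b$ and is centred at the centre of $S$.

Choose such a segment so short that a neighbourhood of it meets only cells containing $S$. By continuity, $\widehat g$ is not affine on a generic nearby parallel segment in the interior of the cube. That segment must cross some wall $W$ transversally, and $W\supseteq S$. Let $A$ be the interval of $W$. The sum $z(A)$ is constant on $S$ and is not constant in the direction $e_a+e_b$. Thus $a,b\in A$ and $c\notin A$. Now $\lambda_f\ne0$ shows that $f$ is not separable on $W$.
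\end{proof}

\section{Adding a matroid polytope to an arbitrary MV polytope}\label{sec3}

For sets $I,J$ of equal size with $h_I\ge h_J$, the \textbf{lattice path matroid} $M[I,J]$ has as bases the sets $B$ with $h_I\ge h_B\ge h_J$ \cite{BMN}. The rank function $\theta_M$ of a lattice path matroid $M$ is a DCTP function \cite[Theorem A]{S}. The \textbf{Schubert matroid} of $I$ is $M[[k],I]$ with $k=|I|$, and its rank function is denoted by $\theta_I$.

\subsection{Schubert matroids and weak separation}
Two sets are \textbf{weakly separated} if they can be named $I$ and $J$ so that $|I|\ge|J|$ and no element of $J\setminus I$ lies between two elements of $I\setminus J$. A family is weakly separated if any two of its members are.

\begin{thm}\label{schubert}
Let $f$ be a DCTP function.
\begin{enumerate}
\item The functions $f$ and $\theta_I$ are compatible if and only if $d_{I,s,t}(f)=0$ for all peaks $s<t$ of $I$.
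\item For each pair of peaks $s<t$ with $(s,t)\ne(0,n)$, some DCTP function violates the equation $d_{I,s,t}=0$ and satisfies all the other equations of $I$.
\item For $c_I>0$, the sum $Q(f)+\sum_{I\in\cC}c_IQ(\theta_I)$ is an MV polytope if and only if $\cC$ is weakly separated and $f$ satisfies the equations in (1) for every $I\in\cC$.
\end{enumerate}
\end{thm}

We first find the walls of $\Sigma_{\theta_I}$. This subdivision is also described in \cite[Section 2.2]{KLZ}. The Schubert matroid is the transversal matroid of the sets $[i]$, $i\in I$, so K\"onig's theorem gives
\begin{equation}\label{rank}
\theta_I(X)=|I|+\min_{0\le t\le n}\big(h_X(t)-h_I(t)\big).
\end{equation}
The function $h_X-h_I$ does not increase when we move right across an element of $I$, or left across an element outside $I$. By such moves every point can be brought to a peak. So the minimum in \eqref{rank} may be taken over the peaks.

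\begin{lem}\label{schubwalls}
The walls of $\Sigma_{\theta_I}$ are indexed by the pairs of peaks $s<t$. The box of the wall $W_{s,t}$ consists, up to a constant, of the paths $x\ge h_I$ that agree with $h_I$ at $s$ and $t$. Moreover, $d_{W_{s,t}}=d_{I,s,t}$.
\end{lem}

\begin{proof}
For each peak $t$, let $R_t$ be the part of the cube on which $z([t])-h_I(t)$ is minimal among the peaks. It is defined by integer bounds on sums over intervals, so it is a lattice polytope by total unimodularity. Hence $\widehat\theta_I(z)=|I|+\min_t(z([t])-h_I(t))$, and every wall has the form $R_s\cap R_t$.

Conversely, let $s<t$ be peaks. Choose $\psi:\{0,\dots,n\}\to\R$ that decreases strictly at the steps in $I$, increases strictly at the other steps, is $0$ at $s$ and $t$, and is $1$ at the other peaks. For small $\varepsilon>0$, the point with coordinates $[i\in I]+\varepsilon(\psi(i)-\psi(i-1))$ lies in the open cube. At this point the minimum is attained exactly at $s$ and $t$. Thus $R_s\cap R_t$ is a wall, and its box is as stated.

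The lowest inner and outer parts are those of $h_I$. The highest inner part makes all its rises first, so its set is $A'$. The highest outer part is constant on $[0,s]$ and rises at every step after $t$, so its set is $(t,n]$. This gives \eqref{dIst}.
\end{proof}

\begin{lem}\label{formula}
Let $s<t$ be peaks of $I$, let $J\subseteq[n]$, and put $\varphi=h_J-h_I$. Then
\[
d_{I,s,t}(\theta_J)=\min\Big\{\max_{[s,t]}\varphi,\ \max_{[0,s]\cup[t,n]}\varphi\Big\}-\max\{\varphi(s),\varphi(t)\}.
\]
\end{lem}

\begin{proof}
By \eqref{rank}, $\theta_J(x)=|J|-x(0)-\max(h_J-x)$ for every path $x$. The terms $|J|-x(0)$ cancel in $d_{I,s,t}$. On the lowest inner and outer parts, the maxima of $h_J-x$ are $m_1=\max_{[s,t]}\varphi$ and $m_2=\max_{[0,s]\cup[t,n]}\varphi$.

The function $h_J-x$ does not increase where $x$ rises and does not decrease where $x$ is constant. So on each of the two highest parts its maximum is $m=\max\{\varphi(s),\varphi(t)\}$. As $m\le m_1,m_2$, we get
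\[
d_{I,s,t}(\theta_J)=-m-\max(m_1,m_2)+m_1+m_2=\min(m_1,m_2)-m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{schubert}]
Part (1) follows from Theorem \ref{walls} and Lemma \ref{schubwalls}.

For (2), lower $h_I$ by $1$ at $s$ and at $t$. Since these are peaks, the result is a path of some set $J$. Up to a constant, $\varphi$ is $-1$ at $s,t$ and $0$ elsewhere. By Lemma \ref{formula}, $d_{I,s,t}(\theta_J)=1$, and all the other forms of $I$ vanish on $\theta_J$.

For (3), by Lemma \ref{conflict} it remains to show that $\theta_I$ and $\theta_J$ are compatible exactly when $I$ and $J$ are weakly separated. By (1) and Lemma \ref{formula}, they are incompatible if and only if there are peaks $s<t$ with the following property:
\begin{quote}
$\varphi$ exceeds $\max\{\varphi(s),\varphi(t)\}$ both at a point between $s$ and $t$ and at a point outside $[s,t]$.
\end{quote}
The requirement that $s$ and $t$ be peaks can be dropped. Indeed, they can be moved to peaks without increasing $\varphi$, and therefore without passing the two higher points.

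Read $\varphi(0),\dots,\varphi(n)$ cyclically. The property holds for some $s<t$ if and only if the nonzero increments change sign more than twice around the cycle. For the less obvious direction, take for $s$ and $t$ the local minima on either side of the lowest local maximum. The nonzero increments are $+1$ at $J\setminus I$ and $-1$ at $I\setminus J$, together with the closing increment $|I|-|J|$ if it is nonzero. Having at most two sign changes is exactly weak separation.
\end{proof}

\begin{ex}
Let $n=4$ and $I=\{2,4\}$, with peaks $0,2,4$. For an MV polytope $Q(f)$, the sum $Q(f)+Q(\theta_I)$ is MV if and only if
\[
f(24)+f(134)=f(14)+f(234)\quad\text{and}\quad f(24)+f(3)=f(23)+f(4).
\]
The function $\theta_{\{1,3\}}$ fails the first equation. The rank function of $M[13,34]$ satisfies both, although this matroid is not of the form $M[[k],J]$.
\end{ex}

\subsection{Lattice path matroids}
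Let $M=M[I,J]$, and write $u=h_I$ and $l=h_J$ for its upper and lower boundaries. Let $s,r\in\{0,\dots,n\}$, in either order. We say that a path $x$ satisfies
\begin{align*}
(s,r,+)&\quad\text{if } x(s)=u(s),\quad x(r)\le l(r),\quad\text{and } x\le u\text{ from $r$ to $s$};\\
(s,r,-)&\quad\text{if } x(s)=l(s),\quad x(r)\ge u(r),\quad\text{and } x\ge l\text{ from $r$ to $s$}.
\end{align*}
For $0\le r\le s<t\le v\le n$ and signs $\sigma,\tau$, let $\cB(r,s,t,v;\sigma,\tau)$ be the set of paths that satisfy $(s,r,\sigma)$, satisfy $(t,v,\tau)$, and lie between $l$ and $u$ on $[s,t]$. If it is nonempty, this set is a box over $(s,t]$, which we call a \textbf{test box} of $M$.

A test box is defined by lower bounds $\alpha(j)$ and upper bounds $\beta(j)$ on individual values of $x$. Its lowest and highest paths are
\[
i\mapsto\max_j\big(\alpha(j)-\max(j-i,0)\big)\quad\text{and}\quad i\mapsto\min_j\big(\beta(j)+\max(i-j,0)\big).
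\]
So the form $d_\cB$ is explicit. There are at most $4(n+1)^4$ test boxes.

\begin{thm}\label{lpm}
Let $Q(f)$ be any MV polytope. Then $Q(f)+Q(\theta_M)$ is an MV polytope if and only if $d_\cB(f)=0$ for every test box $\cB$ of $M$.
\end{thm}

The proof uses two greedy bases. For $X\subseteq[n]$, put $p_X(0)=0$, and let $p_X(t)$ be the point of $[l(t),u(t)]$ nearest to $p_X(t-1)+[t\in X]$. Likewise put $q_X(n)=u(n)$, and let $q_X(t-1)$ be the point of $[l(t-1),u(t-1)]$ nearest to $q_X(t)-[t\in X]$. When the nearest point differs from the proposed value, we say that the path is \textbf{pushed}. It then lands on $l$ or $u$.

The value $p_X(t)$ depends only on $X\cap[t]$, and $q_X(t)$ depends only on $X\cap(t,n]$. Adding an element to $X$ raises each value of $p_X$ by $0$ or $1$, and lowers each value of $q_X$ by $0$ or $1$.

\begin{lem}\label{greedy}
A triple $(X;a,b,c)$ has $\rho_{\theta_M}>0$ if and only if
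\begin{equation}\label{pq}
p_X(b-1)+1=p_{Xa}(b-1)=q_X(b)=q_{Xc}(b).
\end{equation}
\end{lem}

\begin{proof}
For $l(t)\le y\le u(t)$, consider the paths between $l$ and $u$ that go from $(0,0)$ to $(t,y)$. Let $V_t(y)$ be the least number of steps at which such a path disagrees with $X$. We claim that $V_t(y)=V_t(p_X(t))+|y-p_X(t)|$.

Assume this for $t-1$, and put $p=p_X(t-1)$. We show that
\begin{equation}\label{V}
V_t(y)=V_{t-1}(p)+\big|y-p-[t\in X]\big|.
\end{equation}
A last step agreeing with $X$ gives this value, and the other step gives at least this value by the triangle inequality. If the agreeing step is unavailable, then either $t\in X$ and $y=l(t-1)\le p$, or $t\notin X$ and $y=u(t-1)+1>p$. In both cases the other step gives equality. This proves \eqref{V}, and the claim for $t$ follows.

The same argument applies from the right. Combining the two at $t=b$, we find that the least value of $|B\triangle X|$ over bases $B$ is
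\[
\big|q_X(b)-p_X(b-1)-[b\in X]\big|
\]
plus a term that does not depend on whether $b\in X$. This least value equals $|X|+|I|-2\theta_M(X)$. Hence, for $b\notin X$,
\[
\theta_M(Xb)-\theta_M(X)=[\,p_X(b-1)<q_X(b)\,].
\]
By \eqref{ultra}, $\rho_{\theta_M}>0$ means that $\Phi_{\theta_M}(X;a,b)=1$ and $\Phi_{\theta_M}(X;b,c)=0$. By the last formula, this says that $p_X(b-1)<q_X(b)\le p_{Xa}(b-1)$ and $p_X(b-1)<q_{Xc}(b)$. These conditions are equivalent to \eqref{pq}.
\end{proof}

\begin{lem}\label{pinned}
Let $x$ be the path of $X$ with $x(s)=u(s)$. Then $p_X(s)=u(s)$ if and only if $x$ satisfies $(s,r,+)$ for some $r\le s$. The same holds with $l$ and $-$ in place of $u$ and $+$, and for $q_X$ with $r\ge s$.
\end{lem}

\begin{proof}
If $x$ satisfies $(s,r,+)$, then $p_X(r)\ge x(r)$. Since $x\le u$ on $[r,s]$, induction gives $p_X\ge x$ there. Hence $p_X(s)=u(s)$.

Conversely, suppose that $p_X(s)=u(s)$, and let $r\le s$ be the last time with $p_X(r)=l(r)$. On $(r,s]$ the path $p_X$ is never pushed up. So $p_X-x$ is nonincreasing on $[r,s]$, and it vanishes at $s$. Thus $x\le p_X$ on $[r,s]$, which gives $(s,r,+)$. The other cases follow by complementing sets and reversing $[n]$.
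\end{proof}

\begin{proof}[Proof of Theorem \ref{lpm}]
Fix $s<t$ and $\sigma,\tau$. Let $y_s\in\{l(s),u(s)\}$ and $y_t\in\{l(t),u(t)\}$ be the values selected by these signs. By Lemma \ref{pinned}, the union of the corresponding test boxes over $r$ and $v$ is the product of the following two sets:
\begin{itemize}
\item the inner parts that go from $y_s$ to $y_t$ between $l$ and $u$;
\item the outer parts whose sets $Y$ satisfy $p_Y(s)=y_s$ and $q_Y(t)=y_t$.
\end{itemize}
Call this product a \emph{block}. All test boxes in a block have the same inner parts. They also have an outer part in common: on each side take the lowest possible path if the sign is $+$, and the highest if the sign is $-$. Hence $f$ is separable on a block if and only if it is separable on each of its test boxes. By Lemma \ref{box}, we must show that $f$ is compatible with $\theta_M$ exactly when it is separable on all blocks.

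\smallskip
\emph{Necessity.} The inner parts of a block are connected by exchanges of one element for another. By the monotonicity of $p$ and $q$, each of the two conditions on $Y$ defines a family that is closed upwards or downwards under inclusion. So the outer parts are connected by insertions and deletions of single elements. It therefore suffices to consider four members $Xa,Xb,Xac,Xbc$ of the block with $s<a<b\le t$ and $c\notin(s,t]$.

By reversal we may assume that $c>t$. The inner parts of $Xa$ and $Xb$ stay between $l$ and $u$. So on $[s,t]$ the greedy paths of all four sets coincide with their inner parts. This gives \eqref{pq}, and so $\rho_{\theta_M}>0$. Compatibility forces $\lambda_f=0$, which is the required identity.

\smallskip
\emph{Sufficiency.} Suppose that $f$ and $\theta_M$ are incompatible. By reversal we may assume that some triple has $\lambda_f>0$ and satisfies \eqref{pq}. Let $s<a$ be the last time before $a$ at which $p_X$ lies on $l$ or $u$. Let $t\ge b$ be the first time from $b$ on at which $q_X$ lies on $l$ or $u$.

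The paths $q_X$ and $q_{Xc}$ agree at $b$. So one of them is pushed onto the other at some time in $[b,c-1]$, and they agree at that time and at all earlier times. It follows that $t<c$ and $q_{Xc}(t)=q_X(t)$.

By the choice of $s$ and $t$, the path $p_X$ is not pushed at times in $(s,a-1]$, and $q_X$ is not pushed at times in $[b,t-1]$. At times in $[a,b-1]$ neither $p_X$ nor $p_{Xa}$ is pushed, since a push would make them equal from then on. Now follow $p_X$ or $p_{Xa}$ on $[s,b-1]$, and then follow $q_X$ on $[b,t]$. By \eqref{pq} this gives two paths between $l$ and $u$, with the steps of $Xb$ and of $Xa$ respectively. Thus $Xa,Xb,Xac,Xbc$ lie in one block over $(s,t]$. Since $\lambda_f\neq0$, the function $f$ is not separable on it.
\end{proof}

\section{The sum of two arbitrary MV polytopes}\label{sec4}

\subsection{Encoding and statement}
We encode a lattice MV polytope $Q(f)$ by the values of $f$ on the intervals of $[n]$, written in binary. Equivalently, we give one vertex together with the numbers $\Phi_f((a,b-1];a,b)$ for $a<b$. These numbers are the Lusztig datum of $Q(f)$ for a standard reduced word, and any nonnegative integers occur \cite[Theorem 7.1]{K}.

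\begin{thm}\label{hard}
With this encoding, deciding whether the sum of two MV polytopes is an MV polytope is coNP-complete.
\end{thm}

The following lemma is known \cite{BFZ,DKK}. We include the short proof for the sake of the time bound.

\begin{lem}\label{intervals}
A function satisfying the tropical Pl\"ucker relations is determined by its values on intervals, the empty one included. Each value can be computed from these in polynomial time.
\end{lem}

\begin{proof}
Let $Z$ be a set that is not an interval. Put $a=\min Z$ and $c=\max Z$, and let $b$ be the first element after $a$ that is missing from $Z$. The relation for $(Z\setminus\{a,c\};a,b,c)$ expresses $f(Z)$ through five sets of smaller diameter. Starting from $Z_0$, the recursion meets only sets of the form $(i,j]\cup(Z_0\cap(j,k])$, of which there are $O(n^3)$. Its depth is at most $n$, and each level multiplies the largest absolute value by at most $3$.
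\end{proof}

By Lemmas \ref{conflict} and \ref{intervals}, a single triple certifies incompatibility. So the problem is in coNP. Lemma \ref{intervals} also shows that the criteria of Theorems \ref{schubert} and \ref{lpm} can be checked in polynomial time.

\subsection{Functions defined by bridges}
A \textbf{bridge} is a pair $(i,\omega)$ with position $i\in[n-1]$ and weight $\omega\in\Z$. Fix a finite list of bridges, a set $Y\subseteq[n]$ and an integer $N$. A \textbf{run} from a set $X$ goes through the list in order. At a bridge $(i,\omega)$, if the current set contains $i+1$ but not $i$, the run may replace $i+1$ by $i$ and collect $\omega$. In terms of paths, this raises the value at $i$ by $1$. The \textbf{value} of a run ending at $Z$ is the total weight collected minus $N|Z\triangle Y|$.

\begin{lem}\label{runs}
The maximal value $F(X)$ of a run from $X$ satisfies the tropical Pl\"ucker relations.
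\end{lem}

\begin{proof}
For an $n\times n$ matrix, let $\Delta_X$ be the minor in the first $|X|$ rows and the columns $X$. Start with the Vandermonde matrix $(j^{i-1})$, for which all $\Delta_X>0$. Let $T$ be a variable. Multiply column $j$ by $T^N$ if $j\in Y$, and by $T^{-N}$ otherwise. Then go through the list backwards, and for each bridge $(i,\omega)$ add $T^\omega$ times column $i$ to column $i+1$.

Now $\Delta_X$ is a sum, over all runs from $X$, of positive multiples of $T^{\mathrm{value}+N|Y|}$. Take degrees in the identity $\Delta_{Xac}\Delta_{Xb}=\Delta_{Xab}\Delta_{Xc}+\Delta_{Xbc}\Delta_{Xa}$.
\end{proof}

\subsection{The reduction and proof of Theorem \ref{hard}}
We reduce from \textsc{Subset Sum}, which is NP-complete \cite{GJ}. An instance consists of positive integers $a_0,a_1,\dots,a_k$, and asks whether some of $a_1,\dots,a_k$ add up to $a_0$. We may assume $k\ge3$. We use twice the fact that a sum $\sum c_i5^i$, with integers $|c_i|<5$, vanishes only if all $c_i$ do.

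Put $H=1+a_0+\dots+a_k$ and $m=2k$, and set
\[
w_{2i-1}=5^iH+a_i,\qquad w_{2i}=5^iH,\qquad C=a_0+H\sum_{i=1}^k5^i .
\]
If the instance is solvable, then $w(S)=C$ for some $S\subseteq[m]$. Conversely, suppose that
\begin{equation}\label{signed}
\sum_{j}\beta_jw_j=C\quad\text{with all }\beta_j\in\{-1,0,1\}.
\end{equation}
Since $|a_0-\sum\beta_{2i-1}a_i|<H$, we get $\sum\beta_{2i-1}a_i=a_0$ and $\beta_{2i-1}+\beta_{2i}=1$ for all $i$. So all $\beta_j$ are $0$ or $1$, and the instance is solvable.

Let $n=2m+2$ and $K=2+C+w([m])$. Put $\gamma_r=5^rK$ for $1\le r\le2m$, and $\gamma_0=\gamma_{2m+1}=0$. For $i\in[2m+1]$ put $D_i=\gamma_{i-1}+\gamma_i$. For $\varepsilon\in\{-1,0,1\}$, take the following five layers of bridges, in this order:
\begin{enumerate}
\item $(2j,-w_j)$ for $j\in[m]$;
\item the \textbf{special bridge} $(1,\,-D_1+C+\varepsilon)$, and $(i,-D_i)$ for odd $i>1$;
\item $(i,0)$ for even $i$;
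\item $(i,0)$ for odd $i$;
\item $(i,-D_i)$ for even $i$.
\end{enumerate}
Let $Y=\{1\}\cup\{2,4,\dots,2m\}$. Let $\Omega$ be one more than the sum of the absolute values of the weights for $\varepsilon=0$, and let $N=2\Omega+1$. Denote by $F_\varepsilon$ the function of Lemma \ref{runs}, and put
\[
E(X)=F_1(X)+F_{-1}(X)-2F_0(X).
\]

\begin{lem}\label{tie}
If $E(X)\ne0$, then the instance is solvable and $X$ is not an interval.
\end{lem}

\begin{proof}
We have $F_\varepsilon(X)=\max(v,\,v'+\varepsilon)$. Here $v$ and $v'$ are the best values, for $\varepsilon=0$, of runs that avoid and that use the special bridge. They are integers, except that $v'$ may be $-\infty$. So $E(X)\ne0$ forces $v=v'$.

Take two runs attaining $v'$ and $v$. Their collected weights differ by less than $N$, so their penalties are equal, and hence so are their collected weights. Subtracting, we get
\[
\sum_{i}\alpha_iD_i+\sum_j\beta_jw_j=C,\qquad \alpha_i,\beta_j\in\{-1,0,1\},\quad\alpha_1=1.
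\]
Here $\alpha_i\ne0$ only if one of the two runs uses a bridge at position $i$. The first sum equals $K\sum_{r=1}^{2m}(\alpha_r+\alpha_{r+1})5^r$, while $|C-\sum\beta_jw_j|<K$. So \eqref{signed} holds, and the instance is solvable. Also $\alpha_{r+1}=-\alpha_r$ for all $r$. Thus the two runs together use all $2m+1\ge13$ positions.

Suppose that $X$ is an interval, necessarily nonempty. Initially only the position $\min X-1$ can be used. A move at $i$ can make only the positions $i\pm1$ newly usable, and each layer has positions of one parity. So every run from $X$ stays within distance $4$ of $\min X-1$. This leaves at most $9$ positions, a contradiction.
\end{proof}

\begin{lem}\label{witness}
For $S\subseteq[m]$, let $X_S=\{2j+[j\in S]\mid j\in[m]\}\cup\{n\}$. With $G=\sum_r\gamma_r$,
\[
F_\varepsilon(X_S)=-G+\max\{0,\ C+\varepsilon-w(S)\}.
\]
\end{lem}

\begin{proof}
We exhibit runs ending at $Y$ below. By the choice of $N$, only such runs can be optimal. We have
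\[
h_{X_S}(2j-1)=j-1,\quad h_{X_S}(2j)=j-[j\in S],\qquad h_Y(2j-1)=j,\quad h_Y(2j)=j+1.
\]
So a run ending at $Y$ raises each odd position once, and raises $2j$ exactly $1+[j\in S]$ times. The last raising at $2j$ must follow the raisings at $2j\pm1$. If $j\in S$, the first raising at $2j$ must precede both. There are no other constraints.

Let $U\subseteq[m+1]$ be the set of $j$ such that $2j-1$ is raised in layer 2. The other odd positions are raised in layer 4. Unless both $j$ and $j+1$ lie in $U$, the last raising at $2j$ takes place in layer 5.

If $U=\emptyset$, the best run uses layers 3, 4 and 5. Its value is $-\sum_jD_{2j}=-G$.

If $U=[m+1]$, the first raisings at $2j$ for $j\in S$ must take place in layer 1. The best run uses layers 1, 2 and 3, and its value is $-G+C+\varepsilon-w(S)$.

In all other cases, the run pays $D_{2j-1}$ for $j\in U$, and pays $D_{2j}$ whenever $\{j,j+1\}\not\subseteq U$. Each $\gamma_r$ then occurs in at least one payment. Some $\gamma_r$ occurs twice, because some element of $U$ has a neighbour in $[m+1]\setminus U$. The value is therefore at most $-G-5K+C+1<-G$.
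\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
It remains to prove hardness. We have $|F_\varepsilon|\le\Omega+nN$. Put $L=4(\Omega+nN)$ and
\[
f_\varepsilon(X)=F_\varepsilon(X)-F_\varepsilon(\emptyset)-L\binom{|X|}{2}.
\]
The correction leaves $\lambda$ and $\rho$ unchanged and adds $L$ to every $\Phi$. So the $f_\varepsilon$ are integer-valued DCTP functions, and $f_1+f_{-1}-2f_0=E$. All the numbers involved have polynomial length. A run from an interval involves at most $9$ positions, hence a bounded number of bridges. So the encodings of $Q(f_1)$ and $Q(f_{-1})$ can be computed in polynomial time.

If the instance is not solvable, then $E=0$ by Lemma \ref{tie}. Hence $Q(f_1)+Q(f_{-1})=Q(2f_0)$ is an MV polytope.

If it is solvable, choose $S$ with $w(S)=C$. Lemma \ref{witness} gives $E(X_S)=1$, while $E$ vanishes on intervals by Lemma \ref{tie}. So $f_1+f_{-1}$ agrees with the DCTP function $2f_0$ on intervals but not everywhere. By Lemma \ref{intervals}, it violates a tropical Pl\"ucker relation. Hence $Q(f_1)+Q(f_{-1})$ is not an MV polytope.
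\end{proof}

\section{Further discussions}\label{sec5}

The forms $d_{I,s,t}$ are nonnegative on DCTP functions, so the equations of Theorem \ref{schubert} can be added into one. The MV polytopes compatible with $Q(\theta_I)$ are thus cut out of the fan of all MV polytopes by the single explicit equation $\sum_{s<t}d_{I,s,t}=0$. The same holds for every lattice path matroid, by Theorem \ref{lpm}.

Our results concern compatibility and do not classify the prime MV polytopes. The reduction in Section \ref{sec4} uses exponentially large edge lengths, and the polytopes it produces are not claimed to be prime. All our proofs are specific to type A. We leave the following questions open.

\begin{que}
Can the compatibility of two MV polytopes be decided in polynomial time when their Lusztig data are written in unary, or when both polytopes are prime?
\end{que}

\begin{que}
What replaces the equations $d_{I,s,t}=0$ for other root systems?
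\end{que}

\end{document}
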